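\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The optimal determinantal Moser-Trudinger inequality]{The optimal constant in the determinantal Moser-Trudinger inequality on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

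\begin{abstract}
We study the Moser-Trudinger inequality for the canonical determinantal point process with $N$ particles on a compact Riemann surface. In positive genus the known inequality, due to Berman, has a coefficient which is at least one, and additive error terms. We remove the error terms and show that the optimal coefficient is then $1-\gamma/N+O(N^{-2})$, where $\gamma\in(0,1]$ is the optimal exponent in Onofri's inequality on the surface. The first two terms are obtained for every positively curved metric. For large $N$ the optimal coefficient is exactly $N/(N+1)$, as on the sphere, on a class of hyperbolic surfaces of unbounded genus and on the tori of modulus $\im\tau\le\pi/2$. On all other tori we compute it to all orders in $1/N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The linear statistics of the determinantal point process attached to a high power of a positive line bundle on a Riemann surface are asymptotically Gaussian, with variance the squared Dirichlet norm. On the round sphere Berman \cite{B1,B2} showed that their Laplace transforms never exceed the Gaussian limit, and found the best constant. In positive genus he obtained a weaker bound \cite{B2}. Here we prove that for large $N$ the Gaussian limit is an upper bound in every genus, and we determine the margin. The main step is to show that the extremal weights of the problem are close to uniformly smooth ones. It combines convexity along K\"ahler geodesics, a comparison with the spherical ensemble, and Bergman kernel asymptotics for weights of low regularity.

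\subsection{The general setup}

Let $X$ be a compact Riemann surface of genus $g$ and $L\to X$ a holomorphic line bundle of degree $V>0$. The \emph{data} consist of a smooth Hermitian metric on $L$, with normalized curvature form $\omega>0$, and a smooth volume form $\nu$. We give $X$ the metric of area one with area form $\mu:=\omega/V$. For $k$ large, $H^0(X,kL)$ has dimension $N=kV+1-g$, and a basis $(\Psi_i)$ defines the probability measure
\[
\PP_N:=\mathcal Z_N^{-1}\,\|\det(\Psi_i(x_j))\|^2\,\nu^{\otimes N}
\]
on $X^N$. For a real function $\phi$ in the Sobolev space $H^1=H^1(X)$ put
\[
\tilde\phi:=\sum_{i=1}^N\big(\phi(x_i)-\E\phi(x_i)\big),\qquad
\Lambda_N(\phi):=\log\E(e^{-\tilde\phi}),\qquad
\|d\phi\|^2:=\int_Xd\phi\wedge d^c\phi=\frac1{4\pi}\int_X|\nabla\phi|^2\mu .
\]
Up to its linear term, $\Lambda_N(\phi)$ is the logarithm of the Toeplitz determinant with symbol $e^{-\phi}$. Our object is the \emph{smallest constant} $c_N$ such that
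\begin{equation}\label{eq:MT}
\log\E(e^{-\tilde\phi})\le\frac{c_N}2\|d\phi\|^2\qquad\text{for all }\phi\in H^1 .
\end{equation}

\subsection{The canonical setting and the Onofri exponent}

The process is \emph{canonical} if $\mu$ has constant curvature and $\nu=\mu$. For this process the main theorem of \cite{B2} gives
\begin{equation}\label{eq:berman}
\log\E(e^{-\tilde\phi})\le\Big(\frac N{N+1-g}+\epsilon_N\Big)\frac12\|d\phi\|^2+\epsilon_N\|\phi\|_{L^1/\R}+\epsilon_N ,
\end{equation}
where $\epsilon_N$ is exponentially small, and $\epsilon_N=0$ if $g=0$.

For general data, let the \emph{Onofri exponent} $\gamma=\gamma(X,\mu)$ be the largest number such that
\begin{equation}\label{eq:onofri}
\log\int_Xe^{-(u-\bar u)}\mu\le\frac1{4\gamma}\|du\|^2\quad\text{for all }u\in H^1,\qquad\bar u:=\int_Xu\,\mu .
\end{equation}
A function giving equality is an \emph{Onofri extremal}. It is classical that $0<\gamma\le1$, and $\gamma=1$ on the round sphere \cite{On}. Let $\Delta u:=dd^cu/\mu$, which is $1/4\pi$ times the Riemannian Laplacian, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. Expanding \eqref{eq:onofri} at $u=0$ gives $\lambda_1\ge2\gamma$. The Green function $G$ and the Robin function $m$ are defined by
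\[
-dd^cG(\cdot,y)=\delta_y-\mu,\qquad\int_XG(\cdot,y)\mu=0,\qquad m(x):=\lim_{y\to x}\big(G(x,y)+\log(\pi d(x,y)^2)\big).
\]
On the round sphere $\lambda_1=2$ and $m\equiv-1$.

\subsection{Statement of the main results}

\begin{thm}\label{thm:main}
For the canonical process on a compact Riemann surface of any genus, the optimal constant in \eqref{eq:MT} satisfies
\begin{equation}\label{eq:main}
c_N=1-\frac\gamma N+O(N^{-2}),
\end{equation}
and $N/(N+1)\le c_N<1$ for all large $N$. For arbitrary data the same holds with $o(N^{-1})$ in place of $O(N^{-2})$, and with $O(N^{-2})$ if $\gamma<1$ or $\max m<-1$.
\end{thm}

Thus all the error terms in \eqref{eq:berman} can be dropped, and the correction $(g-1)/N$ in the coefficient can be replaced by $-\gamma/N$, which is best possible. On many surfaces the inequality turns out to be exactly the one on the sphere.

\begin{thm}\label{thm:exact}
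Consider the canonical process with $g\ge1$. Assume that $\gamma=1$, that $\lambda_1>2$, and that all Onofri extremals are constant. Then for all large $N$
\begin{equation}\label{eq:exact}
\log\E(e^{-\tilde\phi})\le\frac N{N+1}\cdot\frac12\|d\phi\|^2\qquad\text{for all }\phi\in H^1 .
\end{equation}
The constant is optimal, and equality holds only for constant $\phi$. The assumptions hold on every hyperbolic surface for which the product of the systole and the Cheeger constant is at least $4\pi$.
\end{thm}

The last condition holds for the principal congruence covers of large level of a compact arithmetic surface. Indeed, their systoles tend to infinity \cite{BS}, while their uniform spectral gap bounds their Cheeger constants from below \cite{Bu}. In genus one we can treat every surface.

\begin{thm}\label{thm:torus}
Consider the canonical process on $X=\C/(\Z+\tau\Z)$, where $\im\tau>0$, $|\tau|\ge1$ and $|\operatorname{Re}\tau|\le1/2$, so that $\lambda_1=\pi/\im\tau$.
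\begin{enumerate}
\item If $\im\tau\le\pi/2$, then $c_N=N/(N+1)$ for all large $N$, and equality in \eqref{eq:exact} holds only for constants.
\item If $\im\tau>\pi/2$, then $c_N=\frac N{\lambda_1}\big(1-e^{-\lambda_1/N}\big)+O(N^{-M})$ for every $M$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:tail}
For arbitrary data, all large $N$, all non-constant $\phi\in H^1$ and all $s>0$,
\[
\E(\tilde\phi^2)\le c_N\|d\phi\|^2<\|d\phi\|^2,\qquad
\PP_N\{|\tilde\phi|\ge s\}\le2\exp\Big(-\frac{s^2}{2c_N\|d\phi\|^2}\Big).
\]
For the canonical process, $\log\E(e^{-\sum(\phi(x_i)-\bar\phi)})\le\frac12c_N\|d\phi\|^2+\epsilon_N\|d\phi\|$ with $\epsilon_N$ exponentially small.
\end{cor}

The restriction to large $N$ cannot be removed (Remark \ref{rem:fixedN}). Our threshold for $N$ is independent of $\phi$, but it comes from compactness arguments and is not effective.

\subsection{Relations to previous results}

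\subsubsection*{Determinantal Moser-Trudinger inequalities}
On the sphere, \eqref{eq:exact} is due to Berman \cite{B1}, and we use it. His proof, like that of \eqref{eq:berman}, applies Berndtsson's convexity theorem \cite{Be} along a geodesic issuing from the given weight. The method was extended in \cite{B3} to $\beta$-ensembles and very general weights, again with an additive error in positive genus. Variance bounds in terms of the Dirichlet norm go back to Rider and Vir\'ag \cite{RV}. We also start from Berman's argument. The difference is that the initial point of the geodesic is adapted to $\phi$ by a fixed point theorem, and the gain is measured in Darvas' $L^1$-metric \cite{Da}.

\subsubsection*{Asymptotic expansions}
For a fixed smooth weight of positive curvature, the expansion of the Toeplitz determinant follows from that of the Bergman kernel; see \cite{KMMW}. It gives the easy half of Theorem \ref{thm:main}, namely $c_N\ge1-(\gamma+o(1))/N$. The other half must be uniform over all of $H^1$. We also use the bosonization formula \cite{Fa}, which was applied to Coulomb gas partition functions in \cite{Bo}.

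\subsubsection*{Onofri's inequality}
The alternative between compactness and concentration at one point goes back to Aubin \cite{Au}. The role of the Robin function in the critical case was analyzed by Ding, Jost, Li and Wang \cite{DJLW}. Proposition \ref{prop:apriori} is an $N$-particle version of these results. The exponent $\gamma$ of a flat torus is known from \cite{LL,GGHL}.

\subsection{Notation}

Norms $\|\cdot\|_p$ refer to $\mu$, and $e^{s\Delta}$ is the heat semigroup. We write $\mu_h:=\mu+dd^ch$ and $\Ric\nu:=-dd^c\log\nu$. Relative entropy is denoted $\Ent(\cdot|\cdot)$, and the second argument is omitted when it is $\mu$ or a power of $\mu$. For a measure $\sigma$ put $G\sigma:=\int G(\cdot,y)\sigma(dy)$ and $E(\sigma):=\frac12\int(G\sigma)\sigma$, so that $E(\mu_h)=\frac12\|dh\|^2$. By Legendre duality, $\gamma$ is the largest number such that
\begin{equation}\label{eq:dual}
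\Ent(\mu_h)\ge\gamma\|dh\|^2\qquad\text{for all smooth $h$ with }\mu_h>0 .
\end{equation}
We use two standard consequences of Trudinger's inequality. The map $u\mapsto e^u$ takes weakly convergent sequences in $H^1$ to convergent sequences in $L^p$, $p<\infty$. Dually, a set of probability measures of bounded entropy is relatively compact in $H^{-1}$. Throughout, $N$ is assumed large.

\section{Extremal weights (Proofs of the main results)}

The tilted measure proportional to $e^{-\sum\phi(x_i)}\PP_N$ is determinantal. Let $K_\phi$ be its kernel and $\rho_\phi$ its intensity, both with respect to $\mu$. Then $|K_\phi(x,y)|^2\le\rho_\phi(x)\rho_\phi(y)$ and $\int|K_\phi(x,\cdot)|^2\mu=\rho_\phi(x)$. Set
\[
\D_N(\psi):=\frac N2\|d\psi\|^2-\frac1N\Lambda_N(N\psi),\qquad\J_{N,t}(\psi):=\D_N(\psi)-\frac t2\|d\psi\|^2 .
\]
These functionals are unchanged when a constant is added to $\psi$. The number
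\[
t_N^*:=N(1-c_N)
\]
is the largest $t$ for which $\J_{N,t}\ge0$. The differential of $\D_N$ at $\psi$ is $S_N(\psi)\mu$, where
\[
S_N(\psi):=\rho_{N\psi}-\rho_0-N\Delta\psi .
\]
We need two estimates of $S_N$, which are proved in Section \ref{sec:bergman}.

\begin{prop}\label{prop:smooth}
We have $\rho_0=N+\varrho+O(1/N)$ with $\varrho$ smooth. There are nonlinear differential operators $\cS_j$, with $\cS_j(0)=0$ and $\cS_0(h)=\frac12\Delta\log(1+\Delta h)$, such that for every $M$ and some $l=l(M)$
\[
\Big\|S_N(h)-\sum_{j<M}N^{-j}\cS_j(h)\Big\|_\infty\le CN^{-M}\|h\|_{C^l},
\]
uniformly for $h$ bounded in $C^l$ with $1+\Delta h$ bounded below by a positive constant. For the canonical process on a torus the $\cS_j$ commute with translations.
\end{prop}

Integrating along the segment from $0$ to $h$ gives
\begin{equation}\label{eq:Dsmooth}
\D_N(h)=\tfrac12\Ent(\mu_h)+O\big(N^{-1}\|h\|_{C^l}^2\big).
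\end{equation}
The second estimate allows oscillations at and below the microscopic scale $N^{-1/2}$. It involves the operator
\[
A_N:=1-\int_0^1s\,e^{s\Delta/N}ds .
\]
The integral has norm at most $1/2$ on $L^2$ and on $L^\infty$. So $A_N$ is positive and $\|A_N^{-1}\|_{L^\infty\to L^\infty}\le2$. Also $A_Nu\to u/2$ uniformly when $u$ is smooth.

\begin{prop}\label{prop:rough}
There are $\delta_0,C>0$ with the following property. Let $B>0$ and $N\ge N(B)$. If $a:=\|\Delta^2\chi\|_\infty\le B$ and $\|\chi\|_{C^3}\le\delta_0$, then
\[
\big\|S_N(\chi-N^{-1}\Delta\chi)-A_N\Delta^2\chi\big\|_\infty\le C\big(\|\chi\|_{C^3}+N^{-1/4}\big)a .
\]
\end{prop}

The constants in these two propositions, and in the next lemma, are uniform when the data vary in a compact set for the $C^\infty$-topology.

\subsection{Convexity along geodesics}

The data define a metric on $kL-K_X$ with curvature $k\omega+\Ric\nu=(N+\alpha)\mu$, where $\alpha$ is a smooth function independent of $N$. Put $\theta:=(1+\alpha/N)\mu$ and $\theta_h:=\theta+dd^ch$. Fix a constant $C_0$ with $|\rho_0-N-\alpha|\le C_0$ for all large $N$.

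\begin{lem}\label{lem:geod}
Let $\psi$ be smooth, let $h$ have bounded Laplacian with $\theta_h\ge0$, and put $v:=\psi-h$. There are a number $e_\psi\ge0$ and bounded functions $f$ and $w\ge0$, with $v=f+w$, such that
\begin{gather}
\D_N(\psi)-\D_N(h)\ge\int fS_N(h)\,\mu-C_0\int w\,\mu+Ne_\psi,\label{eq:g1}\\
\int w\,\theta_h\le\tfrac12\|dv\|^2,\qquad\|dv\|^2\le8\int|f|\,\theta_h+4e_\psi .\label{eq:g2}
\end{gather}
For fixed $N$ and $\psi$, the map $h\mapsto f$ is continuous from $C^1$ to $L^1$ on the set where $\theta_h\ge\mu/2$.
\end{lem}

\begin{proof}
The energy $\cE(u):=\int u\,\theta-\frac12\|du\|^2$ satisfies
\begin{equation}\label{eq:energy}
\cE(u)-\cE(u')=\int(u-u')\theta_u+\tfrac12\|d(u-u')\|^2 .
\end{equation}
Let $Pu$ denote the largest $\theta$-subharmonic function below $u$. The function $P\psi$ has bounded Laplacian, and $\theta_{P\psi}$ is carried by $\{P\psi=\psi\}$; see \cite{B4}. Hence
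\[
e_\psi:=\cE(P\psi)-\cE(\psi)=\tfrac12\|d(\psi-P\psi)\|^2 .
\]
Let $(u_s)_{0\le s\le1}$ be the weak geodesic from $h$ to $P\psi$. It is continuous, it is convex and Lipschitz in $s$, and it depends continuously on its end points in the uniform norm. Let $f$ be its right derivative at $s=0$. By convexity $f\le P\psi-h\le v$. Two known results apply:
\begin{itemize}
\item $s\mapsto\log\E(e^{-N\sum u_s(x_i)})$ is concave (\cite{Be}; see \cite{B1} for continuous geodesics).
\item Since the end points have bounded Laplacian, $\int|f|\theta_h=\cE(h)+\cE(P\psi)-2\cE(u')$, where $u':=P\min(h,P\psi)$. Both sides express the $d_1$-distance (\cite{Da}; see also \cite{DL}).
\end{itemize}
By \eqref{eq:energy} the second result gives
\[
\int|f|\theta_h\ge\tfrac12\|d(h-u')\|^2+\tfrac12\|d(P\psi-u')\|^2\ge\tfrac14\|d(P\psi-h)\|^2,
\]
which implies the second inequality in \eqref{eq:g2}. Applied after adding a large constant to $\psi$, it gives $\int f\theta_h=\cE(P\psi)-\cE(h)$. By \eqref{eq:energy} this says
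\begin{equation}\label{eq:w}
\int w\,\theta_h=\tfrac12\|dv\|^2-e_\psi ,
\end{equation}
which completes \eqref{eq:g2}. The first result and $P\psi\le\psi$ give
\[
\log\E(e^{-N\sum\psi(x_i)})\le\log\E(e^{-N\sum h(x_i)})-N\int f\rho_{Nh}\,\mu .
\]
Equivalently, $\D_N(\psi)-\D_N(h)\ge\int vS_N(h)\mu+\frac N2\|dv\|^2-\int w\rho_{Nh}\mu$. Now insert $\rho_{Nh}\mu\le N\theta_h+(S_N(h)+C_0)\mu$ and \eqref{eq:w} to get \eqref{eq:g1}.

Finally let $h_j\to h$ in $C^1$ with $\theta_{h_j}\ge\mu/2$. The quotients $f^s:=(u_s-h)/s$ decrease to $f$ as $s\downarrow0$. For fixed $s$ the corresponding quotients $f_j^s\ge f_j$ tend uniformly to $f^s$. Since $\int f_j\theta_{h_j}=\cE(P\psi)-\cE(h_j)$,
\[
\tfrac12\|f_j^s-f_j\|_1\le\int(f_j^s-f_j)\theta_{h_j}\longrightarrow\int(f^s-f)\theta_h .
\]
Letting $s\downarrow0$ shows that $f_j\to f$ in $L^1$.
\end{proof}

The choice $h=0$ gives
\begin{equation}\label{eq:crude}
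\D_N(\psi)\ge-C_0\|d\psi\|^2 ,
\end{equation}
so that $c_N$ is finite. A better choice, suggested by the regularization in \cite{B4}, extends one half of \eqref{eq:Dsmooth}.

\begin{prop}\label{prop:lsc}
If $\psi_N\to\psi$ in $H^1$ and $\mu_\psi\ge0$, then $\liminf\D_N(\psi_N)\ge\frac12\Ent(\mu_\psi)$.
\end{prop}

\begin{proof}
By density we may assume that the $\psi_N$ are smooth. For large $B$ put $u:=(1-(C_0+1)/B)e^{s\Delta}\psi$, with $s>0$ so small that $\|d(\psi-u)\|=O(1/B)$. Then $B(1+\Delta u)\ge C_0+1$. Let $h$ be the smooth solution of the Aubin-Yau equation $1+\Delta h=e^{2B(h-u)}$. By Proposition \ref{prop:smooth}, $S_N(h)\to B\Delta(h-u)$ uniformly. Hence $(S_N(h)+C_0)\mu\le B\theta_h$ for large $N$, and Lemma \ref{lem:geod} gives
\[
\D_N(\psi_N)\ge\D_N(h)+\int(\psi_N-h)S_N(h)\mu-\frac B2\|d(\psi_N-h)\|^2 .
\]
Passing to the limit and completing the square,
\[
\liminf\D_N(\psi_N)\ge\frac12\Ent(\mu_h)+\frac B2\|d(u-h)\|^2-\frac B2\|d(\psi-u)\|^2 .
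\]
Let $B\to\infty$. The last term tends to zero. If the left side is finite, it follows that $\|d(h-\psi)\|\to0$, and we conclude by the lower semicontinuity of entropy.
\end{proof}

\subsection{Comparison with the spherical ensemble}

This subsection controls weights of large Dirichlet norm.

\begin{prop}\label{prop:apriori}
Let $0\le t\le N/(N+1)$, so that $s:=Nt/(N-t)\le1$. Let $\psi$ be smooth and $\sigma:=\rho_{N\psi}\mu/N$. Then
\begin{equation}\label{eq:apriori}
\J_{N,t}(\psi)\ge\tfrac12\Ent(\sigma)-sE(\sigma)-C,
\end{equation}
with $C$ depending only on the data. If $t$ and $\psi$ depend on $N$, and $\sigma\to\delta_p$ along a sequence $N\to\infty$, then
\begin{equation}\label{eq:bubble}
\liminf\J_{N,t}(\psi)\ge-\tfrac12(1+m(p)).
\end{equation}
\end{prop}

We need some preparation. Let $Q$ be a symmetric probability measure on $X^n$ with bounded density, with one-point marginal $\sigma$ and two-point marginal $Q_2$. Define
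\[
I(Q):=\Ent(Q)+\int\sum_{i<j}G(x_i,x_j)\,dQ-n(n+1)E(\sigma)=\Ent(Q)-\frac12\int_{X^2}G\,d\kappa,
\]
where $\kappa:=n(n+1)\sigma\otimes\sigma-n(n-1)Q_2$. Both marginals of $\kappa$ equal $2n\sigma$. Call $Q$ \emph{repulsive} if $\kappa\ge0$. This is automatic if $n=1$. It holds for the tilted processes, for which $\kappa=N\sigma\otimes\sigma+|K_\phi|^2\mu\otimes\mu$. It is preserved when one map is applied to all the particles.

\begin{lem}\label{lem:transplant}
Let $(X',\mu')$ be a second surface of area one, whose objects are marked by a prime, and let $p\in X$, $p'\in X'$. There is a Lipschitz map $T:X\to X'$, with $T(p)=p'$ and $T_*\mu\le C\mu'$, such that
\[
\liminf_j\frac1{n_j}\big(I(Q_j)-I'(T_*Q_j)\big)\ge m'(p')-m(p)
\]
for any sequence of repulsive measures $Q_j$ on $X^{n_j}$ whose one-point marginals tend to $\delta_p$.
\end{lem}

\begin{proof}
Take a smooth triangulation of $X$ with $p$ interior to a triangle. Send the vertices to points of $\C$ in general position and extend affinely. Compose with a real affine map so that $p\mapsto0$, the differential at $p$ is conformal, and the image lies in a coordinate disc centered at $p'$. The resulting map $T$ is Lipschitz and is a diffeomorphism on each triangle, so $T_*\mu\le C\mu'$. Let $J$ be its Jacobian at $p$.

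The function $G(x,y)-G'(Tx,Ty)$ is bounded above since $T$ is Lipschitz. It tends to $m(p)-m'(p')+\log J$ as $(x,y)\to(p,p)$. Given $\epsilon>0$, a small neighbourhood $\Omega$ of $p$ therefore satisfies, for every repulsive $Q$,
\[
\frac12\int\big(G(x,y)-G'(Tx,Ty)\big)d\kappa\le n\big(m(p)-m'(p')+\log J+\epsilon+C\sigma(X\setminus\Omega)\big).
\]
If $\Omega$ and $\delta>0$ are small, then $\hat\mu:=(1_\Omega+\delta1_{X\setminus\Omega})\mu$ satisfies $T_*\hat\mu\le e^\epsilon J^{-1}\mu'$. Relative entropy decreases under push-forward, so
\[
\Ent(Q)=\Ent(Q|\hat\mu^{\otimes n})+n\sigma(X\setminus\Omega)\log\delta
\ge\Ent'(T_*Q)+n\big(\log J-\epsilon+\sigma(X\setminus\Omega)\log\delta\big).
\]
Subtract the first inequality from the second, let $j\to\infty$, and then let $\epsilon\to0$.
\end{proof}

On the round sphere the canonical process is $\PP_n^S=(Z_n^S)^{-1}e^{-\sum_{i<j}G(x_i,x_j)}\mu^{\otimes n}$. There $e^{-G(z,z')}=e|z-z'|^2/((1+|z|^2)(1+|z'|^2))$, and orthogonality of the monomials gives
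\[
Z_n^S=e^{n(n-1)/2}(n!)^{1-n}\prod_{j<n}(j!)^2 .
\]
Hence $Z_{n+1}^S/Z_n^S\sim\sqrt{2\pi n}/e$ and $\log Z_n^S=\frac n2\log n+O(n)$.

Still on the sphere, the Gibbs variational inequality and \eqref{eq:berman} for $\phi=-(n+1)G\sigma$ give $\Ent(Q|\PP_n^S)\ge n(n+1)E(\sigma)$. In other words, $I(Q)\ge-\log Z_n^S$. Equality holds for $\PP_n^S$ and for its M\"obius images. Indeed, a M\"obius map $R$ with Jacobian $J$ satisfies $G(Rx,Ry)=G(x,y)-\frac12\log(J(x)J(y))$, and therefore preserves $I$. Lemma \ref{lem:transplant} with $X'$ the sphere now gives, on any $X$ and for $Q_j$ as in that lemma,
\begin{equation}\label{eq:tosphere}
\liminf_j\frac1{n_j}\big(I(Q_j)+\log Z_{n_j}^S\big)\ge-1-m(p).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
\emph{Step one: bosonization.} There are a smooth function $U$, independent of $N$, and constants $Z_N$ such that
\begin{equation}\label{eq:boson}
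\PP_N=Z_N^{-1}\,\Theta\Big(kL-\sum x_i\Big)\exp\Big(-\sum_{i<j}G(x_i,x_j)+\sum U(x_i)\Big)\mu^{\otimes N}.
\end{equation}
Here $\Theta$ is the squared norm of Riemann's theta function on $\operatorname{Pic}^{g-1}(X)$, scaled to have maximum one ($\Theta=1$ if $g=0$). When $\mu=\nu$ is the Arakelov form $\mu_{Ar}$, or the round form if $g=0$, this is the formula of \cite{Fa}, with $U=0$. In general write $\mu=\mu_{Ar}+dd^cu$. Up to constants, $G$ changes by $u(x)+u(y)$ and the weight of $kL$ changes by $kVu$. So \eqref{eq:boson} holds with $U=-gu+\log(\nu/\mu)$.

For $F\in\operatorname{Pic}^{2g-1}(X)$, the functions $\log\Theta(F-y_1-\dots-y_g)$ on $X^g$ are plurisubharmonic with respect to one fixed smooth form. By Jacobi inversion their maximum is zero. Hence their integrals are bounded below independently of $F$ \cite{GZ}.

\emph{Step two: a lower bound for $Z_N$.} Put $W:=G(\varrho\mu)-U$. We claim that for every $p\in X$
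\begin{equation}\label{eq:Z}
\liminf\frac1N\log\frac{Z_N}{Z_N^S}\ge\frac12(1+m(p))-W(p).
\end{equation}
Let $T$ be the map of Lemma \ref{lem:transplant} from the sphere to $X$, sending a pole to $p$. Let $R_j$ be M\"obius maps which concentrate the round measure at that pole. Put $n:=N-g$ and $Q:=(TR_j)_*\PP_n^S$. The one-point marginal $\sigma_j$ of $Q$ is independent of $n$, has bounded density, and tends to $\delta_p$. By the lemma,
\[
I(Q)\le-\log Z_n^S-n(1+m(p)-\epsilon_j),
\]
where $\epsilon_j\to0$ does not depend on $n$. Fix $j$, and put $Q':=Q\otimes\mu^{\otimes g}$ and $u_j:=-G\sigma_j$. By Step one,
\[
\Ent(Q'|\PP_N)=I(Q)+n(n+1)E(\sigma_j)-N\int U\sigma_j+\log Z_N+O(1).
\]
The Gibbs inequality $\Ent(Q'|\PP_N)\ge-\int\tilde\phi\,dQ'-\Lambda_N(\phi)$ for $\phi=nu_j$ reads
\[
\Ent(Q'|\PP_N)\ge n^2E(\sigma_j)-N\int G(\varrho\mu)\,\sigma_j+N\D_N(nu_j/N)+O(1).
\]
These three relations and Proposition \ref{prop:lsc} give
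\[
\liminf\frac1N\log\frac{Z_N}{Z_N^S}\ge1+m(p)-\epsilon_j-\int W\sigma_j+\frac12\big(\Ent(\sigma_j)-2E(\sigma_j)\big).
\]
By \eqref{eq:tosphere} with $n_j=1$, the last bracket has lower limit at least $-1-m(p)$. This proves \eqref{eq:Z}.

\emph{Step three: conclusion.} Now let $Q$ be the process tilted by $\phi=N\psi$, and put $\sigma_0:=\rho_0\mu/N$. Then $-\Lambda_N(\phi)=\Ent(Q|\PP_N)+N\int\phi\,(\sigma-\sigma_0)$. Completing the square,
\[
N\J_{N,t}(\psi)=\frac{1-t/N}2\|d\phi\|^2-\Lambda_N(\phi)\ge\Ent(Q|\PP_N)-N(N+s)E(\sigma-\sigma_0).
\]
Insert \eqref{eq:boson}, and use $\Theta\le1$ and $NG\sigma_0=G(\varrho\mu)+O(1/N)$. This yields
\begin{equation}\label{eq:JI}
N\J_{N,t}(\psi)\ge I(Q)+\log Z_N+N\int W\sigma+N(1-s)E(\sigma)-C .
\end{equation}
So \eqref{eq:bubble} follows from \eqref{eq:tosphere} and \eqref{eq:Z}.

For \eqref{eq:apriori} we prove an exchange energy bound of Lieb-Oxford type. With $\rho=\rho_\phi$ and $d=d(x,y)$,
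\[
G(x,y)\le C+\tfrac12\log(\rho(x)\rho(y))+H(x,y),\qquad H:=\log_+\frac1{d^2\sqrt{\rho(x)\rho(y)}} .
\]
Suppose $\rho(y)\le\rho(x)$ and put $\xi:=\rho(x)d^2$. From $\log_+u\le\min(u^2,2\sqrt u)$ we get $\rho(y)H\le\rho(x)\min(\xi^{-2},2\xi^{-1/2})$. The integral of the right side in $y$ is bounded by a constant. By symmetry and $|K_\phi|^2\le\rho\otimes\rho$, it follows that $\iint H|K_\phi|^2\le CN$. Thus
\[
\iint G|K_\phi|^2\mu\otimes\mu\le\int\rho\log\rho\;\mu+CN=N\Ent(\sigma)+N\log N+CN .
\]
As $\Ent(Q)\ge N\Ent(\sigma)$, we obtain $I(Q)\ge N(\frac12\Ent(\sigma)-E(\sigma))-\frac N2\log N-CN$. By \eqref{eq:Z}, $\log Z_N\ge\frac N2\log N-CN$. Now \eqref{eq:apriori} follows from \eqref{eq:JI}.
\end{proof}

The proposition will be used with the following dual form of Aubin's alternative.

\begin{lem}\label{lem:conc}
Let $\sigma_j$ be probability measures of finite entropy with $\Ent(\sigma_j)\to\infty$ and $\frac12\Ent(\sigma_j)-s_jE(\sigma_j)\le C$, where $0\le s_j\le1$. Then $s_j\to1$, and every weak limit of $(\sigma_j)$ is a Dirac mass.
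\end{lem}

\begin{proof}
Suppose that $\sigma$ gives mass at most $\beta$ to every disc of radius $r$, and let $\beta'>\beta$. Put $u(x):=\int\log_+(r^2/d(x,y)^2)\sigma(dy)$. By Jensen's inequality,
\[
e^{u(x)/\beta'}\le1+\beta^{-1}\int(r/d(x,y))^{2\beta/\beta'}\sigma(dy).
\]
So $\int e^{u/\beta'}\mu$ is bounded, and $2E(\sigma)\le\int u\,\sigma+C_r\le\beta'\Ent(\sigma)+C_{r,\beta,\beta'}$. Taking $\beta=1$ shows that $s_j\to1$. Along a subsequence whose limit is not a Dirac mass we could take $\beta'<1$, which would bound the entropies.
\end{proof}

\subsection{Regularity of minimizers}

The estimates so far carry additive errors, so they do not decide the sign of $\J_{N,t}$ on weights of small Dirichlet norm. For these we use the following result.

\begin{prop}\label{prop:reg}
Let the data depend on $N$ and converge in $C^\infty$ to data with $\omega>0$ and $\nu>0$. Let $t_N\in[0,1]$, and let $\ell_N$ be smooth functions of mean zero with $\|\ell_N\|_\infty\to0$. Suppose that $\psi_N$ is a smooth minimizer on $H^1$ of
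\[
\mathcal F(\psi):=\J_{N,t_N}(\psi)+\int\psi\,\ell_N\,\mu
\]
and that $\|d\psi_N\|\to0$. Then $\psi_N=\chi_N-N^{-1}\Delta\chi_N$, where, with $a_N:=\|\Delta^2\chi_N\|_\infty$,
\begin{equation}\label{eq:reg}
\|A_N\Delta^2\chi_N+t_N\Delta\chi_N+\ell_N\|_\infty\le o(1)\,a_N .
\end{equation}
\end{prop}

\begin{proof}
Write $\psi=\psi_N$, normalized to have mean zero, and put $B:=16(C_0+3)+2$. We shall find an initial point $h$ in Lemma \ref{lem:geod} for which $S_N(h)$ is close to $B$ times the sign of $f$.

\emph{Step one: a fixed point.} Let $\mathcal K:=\{q:\|q\|_\infty\le B\}$, with the weak topology of $L^2$. For $q\in\mathcal K$ let $\chi_q$ be the function of mean $\bar q$ which solves $A_N\Delta^2\chi_q=q-\bar q$. Then $\|\Delta^2\chi_q\|_\infty\le4B$. By elliptic regularity $\chi_q$ is bounded in $C^{3,3/4}$, uniformly in $q$ and $N$. In particular $q\mapsto\chi_q$ is continuous into $C^3$. Put
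\[
\vartheta_q:=\min\big(1,\delta_1/\|\chi_q\|_{C^3}\big),\qquad h_q:=\vartheta_q\,(\chi_q-N^{-1}\Delta\chi_q).
\]
Here $\delta_1\le\delta_0$ is fixed so small that $\|\Delta h_q\|_\infty\le1/8$ for large $N$. Then $\mu/2\le\theta_{h_q}\le2\mu$. Expansion in eigenfunctions of $\Delta$ shows that $\int qh_q\,\mu\ge0$.

Let $f_q$ be the function given by Lemma \ref{lem:geod} for $\psi$ and $h_q$. It depends continuously on $q$ in $L^1$. Hence the correspondence
\[
q\longmapsto\Big\{q'\in\mathcal K:\int q'f_q\,\mu=B\|f_q\|_1\Big\}
\]
on the compact convex set $\mathcal K$ has closed graph and non-empty convex values. By the Kakutani-Fan-Glicksberg theorem it has a fixed point $q$. We drop the index $q$ and write $v=\psi-h=f+w$. By \eqref{eq:g2},
\begin{equation}\label{eq:fw}
\|w\|_1\le\|dv\|^2\le16\|f\|_1+4e_\psi .
\end{equation}

\emph{Step two: the truncation is inactive.} We have
\[
B\|f\|_1=\int q(\psi-h-w)\mu\le B(\|\psi\|_1+\|w\|_1).
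\]
Since $h=\psi-f-w$ and $\|dh\|^2\le\|h\|_1\|\Delta h\|_\infty$, this gives
\[
\|h\|_1\le2\|\psi\|_1+2\|dv\|^2\le2\|\psi\|_1+4\|d\psi\|^2+\tfrac12\|h\|_1 .
\]
So $h\to0$ in $L^1$ as $N\to\infty$, and hence $\vartheta\chi\to0$ in $L^1$. Being bounded in $C^{3,3/4}$, $\vartheta\chi$ tends to zero in $C^3$. Thus $\vartheta=1$ for large $N$, and $\|\chi\|_{C^3}\to0$. In particular $\bar q\to0$. Proposition \ref{prop:rough} now shows that $\|S_N(h)-q\|_\infty\le1$ for large $N$.

\emph{Step three: the minimizer is $h$.} For large $N$ we also have $\|t_N\Delta h+\ell_N\|_\infty\le1$. By minimality, \eqref{eq:g1} and \eqref{eq:fw},
\begin{align*}
0\ge\mathcal F(\psi)-\mathcal F(h)&\ge\int fS_N(h)\mu-C_0\|w\|_1+Ne_\psi+\int v\,(t_N\Delta h+\ell_N)\mu-\tfrac12\|dv\|^2\\
&\ge(B-2)\|f\|_1+Ne_\psi-(C_0+2)\|dv\|^2\ \ge\ \|dv\|^2 .
\end{align*}
So $\psi-h$ is constant. The Euler-Lagrange equation is therefore $S_N(h)+t_N\Delta h+\ell_N=0$. Now \eqref{eq:reg} follows from Proposition \ref{prop:rough} and $\|\chi\|_{C^3}\to0$.
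\end{proof}

\subsection{Reduction to smooth weights}

Let $0\le t<t'<N/(N+1)$. By \eqref{eq:apriori} and Lemma \ref{lem:conc}, $\J_{N,t'}$ is bounded below. So $\J_{N,t}$ is coercive modulo constants. It is weakly lower semicontinuous, and hence has a minimizer, which is non-constant if $t>t_N^*$. For any $t\le1$, a minimizer solves
\begin{equation}\label{eq:EL}
\rho_{N\psi}=\rho_0+(N-t)\Delta\psi .
\end{equation}
Since $\rho_{N\psi}$ is $e^{-N\psi}$ times a smooth function, minimizers are smooth.

\begin{prop}\label{prop:key}
Let $0<t_N\le N/(N+1)$ and $t_N\to t\in(0,\gamma]$ along a sequence $N\to\infty$. Assume that $t<1$ or $\max m<-1$, and that each $\J_{N,t_N}$ has a non-constant minimizer. Then $t=\gamma$. Given $M\ge1$, there are, along a subsequence, non-constant smooth functions $h_N$ with
\begin{equation}\label{eq:key}
\J_{N,t_N}(h_N)\le CN^{-M}\|dh_N\|^2,\qquad\|h_N\|_{C^l}\le C_l\|dh_N\|\quad\text{for all }l .
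\end{equation}
They converge in $C^\infty$ to a function $\psi_*$ of mean zero. It satisfies $\mu_{\psi_*}>0$, it gives equality in \eqref{eq:dual}, and $2\gamma\psi_*$ is an Onofri extremal.

If $\psi_*=0$, then $\lambda_1=2\gamma$. If in addition the process is the canonical one on a torus, then $h_N$ is invariant under every translation which fixes all first eigenfunctions.
\end{prop}

\begin{proof}
\emph{Step one: convergence of the minimizers.} Let $\psi_N$ be the minimizers, with mean zero, and $\sigma_N:=\rho_{N\psi_N}\mu/N$. We have $\J_{N,t_N}(\psi_N)\le0$. Suppose that $\Ent(\sigma_N)$ is unbounded. By \eqref{eq:apriori} and Lemma \ref{lem:conc}, $t=1$ and a subsequence of $\sigma_N$ tends to some $\delta_p$. Then $m(p)<-1$, which contradicts \eqref{eq:bubble}. So the entropies are bounded. By \eqref{eq:EL}, a subsequence of $\psi_N$ converges in $H^1$ to some $\psi_*$ with $\sigma_*:=\mu_{\psi_*}\ge0$.

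Proposition \ref{prop:lsc} gives $\Ent(\sigma_*)\le t\|d\psi_*\|^2$. Put $u:=2t\psi_*$ and $Z:=\int e^{-u}\mu$. By \eqref{eq:onofri},
\[
0\le\Ent(\sigma_*|e^{-u}\mu/Z)=\Ent(\sigma_*)-2t\|d\psi_*\|^2+\log Z\le(t^2/\gamma-t)\|d\psi_*\|^2\le0 .
\]
So equality holds throughout. In particular $\sigma_*=e^{-u}\mu/Z$, whence $\psi_*$ is smooth and $\sigma_*>0$. Moreover $u$ is an Onofri extremal, $\psi_*$ gives equality in \eqref{eq:dual}, and $t=\gamma$ unless $\psi_*=0$.

\emph{Step two: a Lyapunov-Schmidt reduction.} Put $\Delta_*:=dd^c/\sigma_*$ and $\cN:=\ker(\Delta_*+2t)$. Let $\mathcal W$ be the orthogonal complement of $\R\oplus\cN$ in $L^2(\sigma_*)$. The function
\[
F(h,t',\epsilon):=\Big(\sum_{j<M}\epsilon^j\cS_j(h)+t'\Delta h\Big)\frac\mu{\sigma_*}
\]
has integral zero against $\sigma_*$, because $\int S_N(h)\mu=0$ for all $N$. It vanishes at $(\psi_*,t,0)$. Its derivative in $h$ at that point is $\frac12\Delta_*^2+t\Delta_*$, which is invertible on $\mathcal W$.

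For $(y,t')\in\cN\times\R$ near $(0,t)$, the implicit function theorem in H\"older spaces gives a unique $h^{(0)}(y,t')\in\psi_*+y+\mathcal W$ near $\psi_*$ with $F(h^{(0)},t',0)\in\cN$. By elliptic regularity it is smooth in all variables. Expand in $\epsilon$ and invert the linearized operator at each order. This gives unique smooth $h^{(j)}(y,t')\in\mathcal W$, $1\le j<M$, such that $h:=\sum_{j<M}\epsilon^jh^{(j)}$ satisfies
\[
F(h,t',\epsilon)\in\cN+O(\epsilon^M).
\]
If $\psi_*=0$, then $h$ and $F$ vanish at $y=0$. In that case $h=O(|y|)$ in every $C^l$, the error above is $O(\epsilon^M|y|)$, and $|y|\le C\|dh\|$. The asserted invariance on a torus follows from uniqueness.

Let $y_N$ be the orthogonal projection of $\psi_N-\psi_*$ on $\cN$. Put $h_N:=h(y_N,t_N,1/N)$ and $b_N:=\|dh_N\|$. Then $h_N\to\psi_*$ in $C^\infty$. Whether or not $\psi_*$ vanishes, $\|h_N\|_{C^l}\le C_lb_N$, and by Proposition \ref{prop:smooth}
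\begin{equation}\label{eq:ell}
\ell_N\,\mu_{h_N}:=\big(S_N(h_N)+t_N\Delta h_N\big)\mu=z_N\sigma_*+O(b_NN^{-M}),\qquad z_N\in\cN,\quad z_N\to0 .
\end{equation}

\emph{Step three: the remainder.} The function $v_N:=\psi_N-h_N$ is orthogonal to $\cN$ and tends to zero in $H^1$. The process tilted by $Nh_N$ is the one defined by the data $(\|\cdot\|^2e^{-Vh_N},e^{(g-1)h_N}\nu)$, whose area form is $\mu_{h_N}$. Mark its objects by a prime. Directly from the definitions,
\begin{equation}\label{eq:recenter}
\J_{N,t_N}(h_N+v)=\J_{N,t_N}(h_N)+\J'_{N,t_N}(v)+\int v\,\ell_N\,\mu_{h_N}.
\end{equation}
So Proposition \ref{prop:reg} applies to $v_N$ and the primed data. Let $\chi_N$ and $a_N$ be as in that proposition. We claim that
\begin{equation}\label{eq:claim}
\beta_N:=a_N+\|z_N\|_\infty\le Cb_NN^{-M}\qquad\text{for large }N.
\end{equation}
If not, $\beta_N>0$ and $b_NN^{-M}/\beta_N\to0$ along a subsequence. Modulo constants, $\chi_N/\beta_N$ is bounded in $C^{3,3/4}$. We may assume that it tends to $\chi$ in $C^3$, and that $z_N/\beta_N\to z\in\cN$. Since $\chi_N-v_N=O(a_N/N)$, we have $\chi\perp\cN$. Dividing \eqref{eq:reg} by $\beta_N$ and testing against smooth functions gives
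\[
\tfrac12\Delta_*^2\chi+t\Delta_*\chi+z=0 .
\]
Pairing with $z$ shows that $z=0$, and then $\chi$ is constant. Thus $z_N$, $\ell_N$ and $\Delta'\chi_N$ are $o(\beta_N)$ uniformly. By \eqref{eq:reg} and the bound on the inverse of $A_N'$, also $a_N=o(\beta_N)$. This contradiction proves \eqref{eq:claim}.

Consequently $\|dv_N\|+\|\ell_N\|_\infty\le Cb_NN^{-M}$. As $\psi_N$ is non-constant, $b_N>0$. By \eqref{eq:recenter} and \eqref{eq:crude},
\[
0\ge\J_{N,t_N}(\psi_N)\ge\J_{N,t_N}(h_N)-Cb_N^2N^{-2M},
\]
which gives \eqref{eq:key}. Finally, if $\psi_*=0$, then $b_N>0$ forces $\cN\ne0$. Hence $2\gamma\le\lambda_1\le2t\le2\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:tail}}

\emph{Step one: $c_N\ge N/(N+1)$.} Fix $N$. Take a coordinate $z$, defined near $\{|z|\le1\}$ and centered at a point where the Wronskian of $H^0(X,kL)$ does not vanish. Near the origin the density of $\PP_N$ is at least $c\prod_{i<j}|z_i-z_j|^2$. So all particles lie in $\{|z|<\epsilon\}$ with probability at least $c'\epsilon^{N(N+1)}$. Let $\phi:=(N+1)\log\max(|z|^2,\epsilon^2)$ on the unit disc and $\phi:=0$ outside. Then $\|d\phi\|^2=(N+1)^2\log\epsilon^{-2}$, while
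\[
\Lambda_N(\phi)\ge\tfrac12N(N+1)\log\epsilon^{-2}-O(1).
\]
Letting $\epsilon\to0$ proves the claim, which is equivalent to $t_N^*\le N/(N+1)$.

\emph{Step two: $t_N^*\to\gamma$.} By \eqref{eq:Dsmooth} and the optimality of $\gamma$ in \eqref{eq:dual}, $\limsup t_N^*\le\gamma$. Suppose that $t_N^*<t$ for some $t\in(0,\gamma)$ and infinitely many $N$. Then Proposition \ref{prop:key} with $t_N=t$ gives $t=\gamma$, a contradiction.

\emph{Step three: the rate.} Assume that $\gamma<1$ or $\max m<-1$. Suppose that $N(\gamma-t_N^*)\to\infty$ along a subsequence. Then $t_N:=(\gamma+t_N^*)/2$ lies strictly between $t_N^*$ and $N/(N+1)$ for large $N$. Apply Proposition \ref{prop:key} with $M=1$. By \eqref{eq:Dsmooth} and \eqref{eq:dual},
\[
\J_{N,t_N}(h_N)\ge\tfrac12(\gamma-t_N-C/N)\|dh_N\|^2,
\]
which contradicts \eqref{eq:key}. So $t_N^*\ge\gamma-C/N$.

The bound $t_N^*\le\gamma+C/N$ follows from Step one if $\gamma=1$. If $\gamma<1$, apply Proposition \ref{prop:key} with $t_N=t_N^*+1/N$. Either some non-constant $\psi_*$ gives equality in \eqref{eq:dual}, or $\lambda_1=2\gamma$. Take $h=\psi_*$ in the first case, and $h$ equal to $1/N$ times a fixed first eigenfunction in the second. In both cases \eqref{eq:Dsmooth} gives $\D_N(h)=\frac12(\gamma+O(1/N))\|dh\|^2$, as required.

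\emph{Step four: the canonical process.} If $g=0$, then \eqref{eq:berman} and Step one give $c_N=N/(N+1)$. Let $g\ge1$. The test functions in the proof of \cite[Theorem 1.2]{DJLW} show the following, in our normalization. If a metric of area one has Gauss curvature less than $4\pi$ everywhere, then some $u$ satisfies
\[
\tfrac14\|du\|^2-\log\int e^{-(u-\bar u)}\mu<-1-\max m .
\]
(Their function $A$ equals $2m-2\log\pi$.) Our metric has curvature at most zero, so
\begin{equation}\label{eq:mass}
\gamma=1\ \Longrightarrow\ \max m<-1 .
\end{equation}
Thus Step three applies, and the theorem is proved.

For the corollary, apply \eqref{eq:MT} to $r\phi$ with $r\in\R$. Letting $r\to0$ bounds the variance, and Markov's inequality with the optimal $r$ bounds the tail. In the canonical case $\|\rho_0-N\|_\infty$ is exponentially small \cite[Proposition 2.1]{B2}. Hence $|\int\phi\,(\rho_0-N)\mu|\le\epsilon_N\|d\phi\|$, which gives the last assertion. \qed

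\subsection{Proof of Theorem \ref{thm:exact}}\label{sub:exact}

Suppose that for infinitely many $N$ either $t_N^*<N/(N+1)$, or $t_N^*=N/(N+1)$ and a non-constant function gives equality in \eqref{eq:exact}. Put $t_N:=\frac12(t_N^*+N/(N+1))$. In both cases $\J_{N,t_N}$ has a non-constant minimizer, and $t_N\to1$. By \eqref{eq:mass}, Proposition \ref{prop:key} applies. It yields a non-constant Onofri extremal or $\lambda_1=2$, and both are excluded.

Now let $X$ be hyperbolic, with Cheeger constant $\mathfrak h$ and systole at least $4\pi/\mathfrak h$. We scale the area to one. Let a smooth domain have area $A\le1/2$ and boundary length $\ell$, and suppose that $\ell^2<4\pi A$. Since $\mathfrak hA\le\ell$, we get $\ell<4\pi/\mathfrak h$. So each boundary curve is contractible. By negative curvature, a boundary curve of length $\ell_i$ bounds a disc of area at most $\ell_i^2/4\pi$. The union of these discs contains the domain or its complement. Hence $A\le\ell^2/4\pi$, a contradiction.

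Thus every smooth domain of area $A\in(0,1)$ satisfies
\[
\ell^2\ge4\pi\min(A,1-A)>4\pi A(1-A),
\]
and the right side is the value for a spherical cap. By the coarea formula, symmetric rearrangement onto the round sphere strictly decreases the Dirichlet norm of every non-constant smooth function. Onofri extremals and eigenfunctions are smooth. So the Onofri and Poincar\'e inequalities on the sphere give all three assumptions of the theorem. \qed

\subsection{Proof of Theorem \ref{thm:torus}}

On a flat torus the equation $\Delta u=2t\,(e^{-u}/\int e^{-u}\mu-1)$ has only constant solutions when $0<t\le\min(1,\lambda_1/2)$ \cite{GGHL}. (For minimizers on rectangular tori this is due to \cite{LL}.) It is the Euler-Lagrange equation of $\frac1{4t}\|du\|^2-\log\int e^{-(u-\bar u)}\mu$, and this functional attains its minimum when $t<1$. Hence $\gamma=\min(1,\lambda_1/2)$, and all Onofri extremals are constant. If $\im\tau<\pi/2$, Theorem \ref{thm:exact} therefore applies.

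Assume from now on that $\im\tau\ge\pi/2$. The first eigenfunctions then depend only on the arc length coordinate $y:=\im z/\sqrt{\im\tau}$. Put $c_N^0:=\frac N{\lambda_1}(1-e^{-\lambda_1/N})$.

Let $\phi=\phi(y)$ be smooth. The Toeplitz operator with symbol $e^{-\phi}$ is diagonal in the standard basis of theta functions of level $N$. After integration in $\operatorname{Re}z$, the squared norm of the $j$th basis element is proportional to the periodization of $e^{-2\pi N(y-y_j)^2}$, where the points $y_j$ are equally spaced. This is the heat kernel at time $1/2N$. With $u_r:=\log(e^{r\Delta}e^{-\phi})$ we thus have $\log\E(e^{-\sum\phi(x_i)})=\sum_ju_{1/2N}(y_j)$. From $\partial_ru_r=\Delta u_r+(u_r')^2/4\pi$ and $\int u_r''(u_r')^2\mu=0$ we get
\[
\frac d{dr}\int u_r\,\mu=\|du_r\|^2,\qquad\frac d{dr}\|du_r\|^2=-2\|\Delta u_r\|_2^2\le-2\lambda_1\|du_r\|^2 .
\]
Averaging over the translates of $\phi$ therefore gives
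\begin{equation}\label{eq:average}
\int_X\Lambda_N(\phi(\cdot+x))\,\mu(dx)=N\int_0^{1/2N}\|du_r\|^2dr\le\frac{c_N^0}2\|d\phi\|^2 .
\end{equation}
For small multiples of a first eigenfunction this is asymptotically an equality. Hence $c_N\ge c_N^0$.

Let $(t_N)$ be any sequence to which Proposition \ref{prop:key} applies. Then $\psi_*=0$, and $h_N$ depends only on $y$. By Proposition \ref{prop:smooth}, translating $h_N$ changes $\D_N(h_N)$ by $O(N^{-M}\|dh_N\|^2)$. So \eqref{eq:average} for $\phi=Nh_N$, together with \eqref{eq:key}, shows that along a subsequence
\begin{equation}\label{eq:ttorus}
t_N\ge N(1-c_N^0)-CN^{-M}.
\end{equation}
If $\im\tau>\pi/2$, then $\gamma<1$, and we may take $t_N=t_N^*+N^{-M}$ along any subsequence. This gives $c_N\le c_N^0+O(N^{-M-1})$ and proves (2).

If $\im\tau=\pi/2$, then $\gamma=1$ and $N(1-c_N^0)=1-\frac2{3N}+O(N^{-2})$. If (1) failed, Section \ref{sub:exact} would provide a sequence $t_N\le N/(N+1)$ to which Proposition \ref{prop:key} applies. This contradicts \eqref{eq:ttorus} with $M=2$. \qed

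\begin{rem}\label{rem:fixedN}
Fix $N$ and let $\im\tau\to\infty$. Take $\phi=\zeta(y-y_1)$ for a fixed bump function $\zeta$. By the diagonalization above, $\E(\tilde\phi^2)$ tends to the variance of $\zeta$ under a Gaussian law, which is positive. On the other hand $\|d\phi\|^2=O((\im\tau)^{-1/2})$. So $c_N\to\infty$, and the threshold for $N$ in Theorem \ref{thm:main} must depend on $X$.
\end{rem}

\section{Bergman kernel asymptotics for weights of low regularity}\label{sec:bergman}

It remains to prove Propositions \ref{prop:smooth} and \ref{prop:rough}. We use the standard expansions for smooth weights, in the form given in \cite{DLM} and \cite[Sections 4.1, 4.2]{MM}. On the diagonal,
\begin{equation}\label{eq:diag}
\rho_{Nh}\,\mu\sim N\theta_h-\tfrac12\Ric\mu_h+\sum_{j\ge1}N^{-j}B_j(h)\,\mu,
\end{equation}
where the $B_j$ are smooth local expressions in finitely many derivatives of $h$, $\mu$ and $\nu$. Off the diagonal, with $b:=1+\Delta h(x)$,
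\begin{equation}\label{eq:offdiag}
|K_{Nh}(x,y)|^2=N^2b^2e^{-\pi Nb\,d(x,y)^2}+O(N^{3/2}),
\end{equation}
and the left side is $O(N^{-\infty})$ when $d(x,y)\ge cN^{-1/2}\log^2N$. To any given order these estimates are uniform when $h$ and the data are bounded in a suitable $C^l$, with $\mu_h$ and $\nu$ bounded below.

We also use an elementary perturbation formula. If $\phi$ and $\eta$ are bounded Borel functions and $|\eta|\le1$, then
\begin{equation}\label{eq:pert}
\rho_{\phi+\eta}(x)=\rho_\phi(x)+\int(\eta(y)-\eta(x))|K_\phi(x,y)|^2\mu(dy)+O\big(\rho_\phi(x)\sup|\eta|^2\big).
\end{equation}
Indeed, $\rho_{\phi+\eta}(x)=e^{-\eta(x)}\langle T[e^{-\eta}]^{-1}K_x,K_x\rangle$, where $K_x$ is the reproducing section at $x$ and $T[\cdot]$ denotes the Toeplitz operator for the weight $\phi$. Moreover $T[e^{-\eta}]^{-1}=1+T[\eta]+O(\sup|\eta|^2)$ in operator norm.

\subsection{Proof of Proposition \ref{prop:smooth}}

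Define the $\cS_j$ by subtracting \eqref{eq:diag} at $h=0$ from \eqref{eq:diag}. Only the factor $\|h\|_{C^l}$ in the bound for the remainder $R(h)$ needs an argument. Put $\epsilon:=N^{-M-3}$, and choose $l$ so that \eqref{eq:diag} holds up to a uniform error $O(\epsilon N^{-M})$. Each of the $\cS_j(h)$ involved is $O(\|h\|_{C^l})$, so the bound holds when $\|h\|_{C^l}\ge\epsilon$.

When $\|h\|_{C^l}\le\epsilon$, formula \eqref{eq:pert} gives $R(h)=R'h+O(N^3\|h\|_{C^l}^2)$ with $R'$ linear. The last term is $O(N^{-M}\|h\|_{C^l})$. The case $\|h\|_{C^l}=\epsilon$ shows that $R'$ has norm $O(N^{-M})$, and the bound follows. \qed

\subsection{Localization}

Fix $x\in X$ and a coordinate $z$ centered at $x$, obtained by translation from a fixed finite atlas. Put $D_r:=\{|z|<r\}$ and $D:=D_{N^{-1/2}\log^2N}$. Call a Borel function $\phi$ \emph{admissible} if $|\phi-Nu|\le1$ for some continuous $u$ with $\Delta u\ge-1/2$. The following lemma is of a well-known type. We prove it by hole filling.

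\begin{lem}\label{lem:local}
If two admissible functions $\phi$ and $\phi'$ agree on $D$, then $\rho_\phi(x)=(1+O(N^{-\infty}))\rho_{\phi'}(x)$, uniformly.
\end{lem}

\begin{proof}
Fix a non-zero vector in the fibre of $kL$ at $x$. Let $F(r)$ be the least value of $\int_{D_r}\|s\|^2e^{-\phi}\nu$ among holomorphic sections $s$ on $D_r$ taking this value at $x$. Let $F_X$ be the same quantity for $X$. Then $F$ is increasing and $F\le F_X$. Also $\rho_\phi(x)$ equals $e^{-\phi(x)}/F_X$ times a factor independent of $\phi$. So it suffices to show that $F_X-F(r)\le Ce^{-c\sqrt Nr}F_X$ for small $r$.

Put $\delta:=RN^{-1/2}$. Let $\varphi:=\log(|z|^2/\delta^2)+1-|z|^2/\delta^2$ on $D_\delta$ and $\varphi:=0$ outside. Then $\varphi\le0$, and $N\theta_u+dd^c\varphi\ge N\mu/4$ if the constant $R$ is large.

For $r\ge\delta$ let $s$ be the extremal section on $D_{r+\delta}$, extended by zero. Its squared norm on $D_{r+\delta}\setminus D_r$ is at most $F(r+\delta)-F(r)$. Let $\zeta$ be a cut-off function supported in $D_{r+\delta}$, equal to one on $D_r$, with $|d\zeta|\le C/\delta$. The H\"ormander-Demailly estimate for the weight $Nu+\varphi$ gives a solution of $\bar\partial s_1=s\,\bar\partial\zeta$ with
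\[
\int\|s_1\|^2e^{-\phi-\varphi}\nu\le C\big(F(r+\delta)-F(r)\big).
\]
In particular $s_1(x)=0$. So $s_2:=\zeta s-s_1$ is a global holomorphic section with the prescribed value at $x$. By extremality, $s_2-s$ is orthogonal to $s$. Therefore
\[
F_X\le F(r+\delta)+\int\|s_2-s\|^2e^{-\phi}\nu\le F(r+\delta)+C\big(F(r+\delta)-F(r)\big).
\]
Thus $F_X-F(r+\delta)\le\frac C{C+1}(F_X-F(r))$, and we conclude by iteration.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rough}}

Put $\psi:=\chi-N^{-1}\Delta\chi$. Subtracting the mean of $\chi$ at most doubles $\delta:=\|\chi\|_{C^3}$. After doing so, elliptic regularity gives $\delta\le\|\chi\|_{C^{3,3/4}}\le Ca$.

Fix $x$. Take the Taylor polynomial at $x$ of $\chi$ of degree three, and subtract $N^{-1}$ times that of $\Delta\chi$ of degree one. Multiply by a fixed cut-off function equal to one near $z=0$, and call the result $h$. Then $\|h\|_{C^l}\le C_l\delta$ for every $l$. If $\delta_0$ is small and $N\ge N(B)$, both $\Delta h$ and $\Delta\psi$ are at least $-1/2$. The difference $\xi:=\psi-h$ satisfies
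\[
|\xi|\le Ca\ \text{ on }X,\qquad|\xi|\le Ca\big(|z|^{15/4}+N^{-1}|z|^{7/4}\big)\ \text{ on }D .
\]
Hence $\eta:=N\xi1_D$ vanishes at $x$, and $\sup|\eta|\le CaN^{-5/6}$.

We first show that $\rho_{N\psi}(x)=\rho_{Nh+\eta}(x)+O(a/N)$. If $a\ge N^{-4}$, this follows from Lemma \ref{lem:local}. If $a<N^{-4}$, apply \eqref{eq:pert} at the weight $Nh$ to both $N\xi$ and $\eta$. The quadratic errors are $O(N^3a^2)=O(a/N)$. The linear terms differ by $O(N^{-\infty}a)$, by the decay of $K_{Nh}$ outside $D$.

Next put $b:=1+\Delta h(x)$ and $s_0:=1/(Nb)$. The kernel of $e^{s\Delta}$ is $s^{-1}e^{-\pi d^2/s}+O(1)$. So by \eqref{eq:offdiag}, $|K_{Nh}(x,\cdot)|^2$ equals $Nb$ times the heat kernel at time $s_0$, up to $O(N^{3/2})$. This heat kernel is $O(N^{-\infty})$ outside $D$. Moreover
\[
N^{3/2}\mu(D)\sup|\eta|+N\sup|\eta|^2\le CaN^{-1/4}
\]
for $N\ge N(B)$. Thus \eqref{eq:pert} gives
\[
\rho_{N\psi}(x)-\rho_{Nh}(x)=N^2b\,(e^{s_0\Delta}-1)\xi(x)+O(aN^{-1/4}).
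\]
On the other hand, Proposition \ref{prop:smooth} and Taylor's formula give, up to errors $O(\delta^2+\delta/N)$,
\[
\rho_{Nh}(x)-\rho_0(x)=N\Delta h(x)+\frac{\Delta^2h(x)}{2b}=N^2b\,(e^{s_0\Delta}-1)h(x).
\]
Adding the two relations eliminates $h$:
\begin{equation}\label{eq:heat}
\rho_{N\psi}(x)-\rho_0(x)=N^2b\,(e^{s_0\Delta}-1)\psi(x)+O\big((\delta+N^{-1/4})a\big).
\end{equation}

Finally put $q:=\Delta^2\chi$. We have $N\Delta\psi=N\Delta\chi-q$, and
\[
(e^{s_0\Delta}-1)\chi=s_0\Delta\chi+\int_0^{s_0}(s_0-s)e^{s\Delta}q\,ds,\qquad(e^{s_0\Delta}-1)\Delta\chi=\int_0^{s_0}e^{s\Delta}q\,ds .
\]
After rescaling $s$ by $N$, these identities give
\[
N^2b\,(e^{s_0\Delta}-1)\psi-N\Delta\psi=q+\int_0^{1/b}(1-b-bs)\,e^{s\Delta/N}q\,ds .
\]
Since $b=1+O(\delta)$, the right side is $A_Nq+O(\delta a)$. Together with \eqref{eq:heat} this proves the proposition. \qed

\end{document}
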